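\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PH}{\mathcal{H}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\nH}[1]{\lVert #1\rVert_{\HH}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\X}{\vk X}
\newcommand{\W}{\vk W}
\newcommand{\va}{\vk a}
\newcommand{\vb}{\vk b}
\newcommand{\tb}{\widetilde{\vk b}}
\newcommand{\w}{\vk w}
\newcommand{\x}{\vk x}
\newcommand{\y}{\vk y}
\newcommand{\z}{\vk z}
\newcommand{\vz}{\vk\zeta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

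\begin{document}

\title{Extremes of Vector-Valued Gaussian Fields without Scaling Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact asymptotics of the probability that all components of a Gaussian field exceed high levels simultaneously have been derived under the assumption that the covariance has a scaling limit. We remove this assumption. First, for every Lipschitz, positively homogeneous functional of a Gaussian measure, convex or not, the hazard rate at level $u$ is $u/\sigma^2+o(1)$. The error has a sharp, dimension-free bound in terms of the small ball function. This gives an exact tail formula for every continuous vector-valued field. Second, under one inequality between the entries of the covariance, the vector-valued Pickands--Piterbarg lemma holds on the whole parameter set, with no splitting and no double sum. Third, Berman's condition alone implies the Gumbel limit law for every continuous stationary vector-valued field. The main tool is a dilation inequality for non-convex sets, which we derive from the functional Blaschke--Santal\'o inequality.
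\end{abstract}

\maketitle

\section{Introduction}

Let $\X(t)$, $t\in E$, be a centered $\R^d$-valued Gaussian field with a.s.\ continuous sample paths on a compact metric space $E$, and let $\vb\in\R^d$ have at least one positive component. We study
\[
p_{\vb}(u)=\pk{\exists t\in E:\ \X(t)>u\vb},\qquad u\to\infty,
\]
together with its counterpart over long horizons. It is the probability of simultaneous ruin of several portfolios, and also the significance level of a conjunction test.

For an interval $E$, D\k{e}bicki, Hashorva and Wang \cite{DHW} found the exact asymptotics of $p_{\vb}(u)$ by carrying the double-sum method of Pickands and Piterbarg \cite{Pit} over to $\R^d$. Independent components had been treated in \cite{DHJT}. Later work covers locally homogeneous processes \cite{Iev}, locally additive fields \cite{IK} and a wide class of path functionals \cite{INS}. All these results require a scaling limit of the covariance near the diagonal. The requirement comes from the method, even for $d=1$; see \cite{HKP}. One cuts $E$ into short pieces on which the rescaled field converges, applies the Pickands--Piterbarg lemma to each piece, and then bounds the interaction between pieces.

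For $d=1$ there is a second theory, which needs only continuity of the paths:
\begin{enumerate}[i)]
\item the supremum has a density (Tsirelson \cite{Tsi}), and its tail is $e^{-u^2/(2\sigma^2)+o(u)}$, where $\sigma^2$ is the maximal variance (Talagrand \cite{Tal});
\item the exact asymptotics of this tail can be expressed through the Laplace transform of the supremum (Lifshits \cite{Lif}).
\end{enumerate}
This theory concerns a convex functional. For the minimum, which is concave, Hashorva and Novikov \cite{HN} recently derived the limit law of the overshoot from log-concavity. When $d\ge2$ and $\vb>\vk 0$, however, $p_{\vb}(u)$ is the tail of
\begin{equation}\label{conj}
\Gamma(\X)=\sup_{t\in E}\min_{1\le i\le d}\frac{X_i(t)}{b_i},
\end{equation}
which is neither convex nor concave.

We show that homogeneity can take the place of convexity, and we obtain a theory of vector-valued extremes that uses no scaling limit. It has three parts.

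\emph{An exact tail formula for every continuous field.} For any Lipschitz, positively homogeneous $\Gamma$, the hazard rate of $\Gamma(\X)$ is $u/\sigma^2+o(1)$, with a non-asymptotic error bound of optimal order (Theorem \ref{T1}). As a consequence,
\[
\pk{\Gamma(\X)>u}\sim\frac{\sigma}{\sqrt{2\pi}\,u}\,e^{-u^2/\sigma^2}\,\E{e^{u\Gamma(\X)/\sigma^2}} .
\]

\emph{A global Pickands--Piterbarg lemma.} Under one inequality on the covariance,
\[
p_{\vb}(u)\sim \PH(u)\,\pk{\X(t_0)>u\vb},
\]
where $t_0$ is an optimal point and $\PH(u)$ is the multivariate Pickands functional of the increments of $\X$ over all of $E$ (Theorem \ref{T2}). This one formula holds in the stationary setting of \cite[Thm 2.1]{DHW}, in the three non-stationary regimes of \cite[Thm 2.4]{DHW}, and for fields whose covariance is not regularly varying.

\emph{The Gumbel law under Berman's condition alone.} If a stationary field has continuous paths and its covariance is $o(1/\log|t|)$ at infinity, then its extremes over large cubes are asymptotically Gumbel (Theorem \ref{T3}). The classical versions \cite{Pic}, \cite[Ch.~12]{LLR} add a condition on the covariance at the origin. As far as we know, its removal is new even for $d=1$.

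Let us describe the ideas. Raising the level from $u$ to $tu$ dilates the exceedance event by $t$. Dilation of a Gaussian measure is singular in infinite dimensions, but it can be imitated by a regular map up to a small error in norm. This leads to the inequality
\begin{equation}\label{dil}
\gamma_n\bigl(tA+2(t-1)K\bigr)\,\gamma_n(K)\ \ge\ \bigl(\gamma_n(A)\,\gamma_n(K)\bigr)^{t^2},\qquad t\ge1,
\end{equation}
for the standard Gaussian measure $\gamma_n$, any open set $A$ and any symmetric convex body $K$. Its proof uses the functional Blaschke--Santal\'o inequality \cite{Ball,AKM}, in the Gaussian form known as the symmetric property $(\tau)$; see \cite{Leh}. The global lemma needs shifts in the transversal directions as well. We obtain these from a random partition of unity on $E$, in the spirit of the change of measure in \cite{DY}. For the Gumbel law, Berman's comparison inequality \cite{Ber} involves a discretisation that is not controlled in this generality. We replace it by a dimension-free version, which combines the idea of sprinkled decoupling, as in Muirhead \cite{Mui}, with Theorem \ref{T1}.

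\medskip
\textbf{Brief organisation of the paper.} The results are stated in Section \ref{s.main} and illustrated in Section \ref{s.ex}. Section \ref{s.aux} collects the inequalities on which they rest. The main proofs are in Section \ref{s.proofs}, and the auxiliary inequalities are proved in the Appendix.

\medskip
\textbf{Notation.} Vectors in $\R^d$ are bold, inequalities between them are componentwise, and $\vk1$ is a vector of ones. Subvectors and submatrices are written $\x_I$ and $\Sigma_{IJ}$. The Euclidean and Frobenius norms are denoted by $|\cdot|$. Positive constants $c,C$ may change from line to line.

If $\Sigma$ is positive definite, then $\x^\top\Sigma^{-1}\x$ has a unique minimiser $\tb$ on $\{\x\ge\vb\}$. Put $\w=\Sigma^{-1}\tb$. By \cite[Lem 4.1]{DHW} there is a non-empty $I\subset\{1,\dots,d\}$, with complement $J$, such that
\begin{equation}\label{QP}
\tb_I=\vb_I,\qquad \w_I=\Sigma_{II}^{-1}\vb_I>\vk0,\qquad \w_J=\vk0,\qquad \tb_J=\Sigma_{JI}\Sigma_{II}^{-1}\vb_I\ge\vb_J .
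\end{equation}
For standard facts on Gaussian measures we refer to \cite{Bog}.

\section{Main Results}\label{s.main}

\subsection{Arbitrary continuous fields}

Let $X$ be a centered Gaussian element of a separable Banach space $(\BB,\|\cdot\|)$, with Cameron--Martin space $\HH$. We call $\Gamma:\BB\to\R$ \emph{admissible} if
\[
\Gamma(sx)=s\Gamma(x)\quad(s\ge0),\qquad |\Gamma(x)-\Gamma(y)|\le\|x-y\|,\qquad \sigma:=\sup_{\nH h\le1}\Gamma(h)>0 .
\]
The last condition excludes only the case $\Gamma(X)\le0$ a.s. For $\vb>\vk0$, the functional \eqref{conj} has the first two properties on $C(E,\R^d)$ with the norm $\sup_t\max_i|x_i(t)|/b_i$. If the covariance matrices $\Sigma(t)$ of $\X(t)$ are non-singular, then $\sigma^{-2}=\min_t\min_{\x\ge\vb}\x^\top\Sigma(t)^{-1}\x$. Thus $\sigma^2$ is the maximum of the generalized variance of \cite{DHW}.

Define the small ball function and the associated rate by
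\[
\phi(\ve)=-\log\pk{\|X\|\le\ve},\qquad \delta(u)=\inf_{0<\ve\le u/4}\Bigl(\frac{\ve}{\sigma^2}+\frac{\phi(\ve)}{u}\Bigr).
\]
Since $\phi(\ve)<\infty$ for all $\ve>0$, the function $\delta$ decreases to $0$ as $u\to\infty$.

\begin{theo}\label{T1}
Let $\Gamma$ be admissible and $L(u)=-\log\pk{\Gamma(X)>u}$. Then
\begin{equation}\label{tail}
\frac{(u-\ve)^2}{2\sigma^2}-\phi(\ve)\le L(u)\le\frac{(u+\ve)^2}{2\sigma^2}+\phi(\ve),\qquad 0<\ve<u .
\end{equation}
Moreover, $L$ is locally Lipschitz on $(0,\infty)$, and for almost every $u>0$
\begin{equation}\label{hazard}
\Bigl|L'(u)-\frac u{\sigma^2}\Bigr|\le 9\,\delta(u).
\end{equation}
\end{theo}

In particular $L(u)=u^2/(2\sigma^2)+o(u)$, and $\Gamma(X)$ has a density on $(0,\infty)$ whose hazard rate is $L'$.

\begin{korr}\label{C1}
Let $\Gamma$ be admissible. As $u\to\infty$, uniformly in $x\ge-3u/4$,
\begin{equation}\label{ratio}
\frac{\pk{\Gamma(X)>u+x}}{\pk{\Gamma(X)>u}}=\exp\Bigl(-\frac{2ux+x^2}{2\sigma^2}+O\bigl(|x|\delta(u)\bigr)\Bigr),
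\end{equation}
and
\begin{equation}\label{laplace}
\pk{\Gamma(X)>u}=\frac{\sigma}{\sqrt{2\pi}\,u}\,e^{-u^2/\sigma^2}\,\E{e^{u\Gamma(X)/\sigma^2}}\bigl(1+O(\delta(u))\bigr).
\end{equation}
\end{korr}

\begin{remark}
By \eqref{ratio}, given $\Gamma(X)>u$, the overshoot $u(\Gamma(X)-u)/\sigma^2$ is asymptotically standard exponential. For the minimum this is \cite[Thm 2.1]{HN}. For the supremum, the asymptotic equivalence in \eqref{laplace} is due to Lifshits \cite{Lif}. If $\phi(\ve)=O(\ve^{-\kappa})$, then $\delta(u)=O(u^{-1/(1+\kappa)})$. This order cannot be improved in \eqref{hazard}; see Section \ref{s.sharp}.
\end{remark}

\subsection{The Pickands--Piterbarg lemma on the whole parameter set}

We return to $p_{\vb}(u)$, for any $\vb\notin(-\infty,0]^d$. Let $R(t,s)=\E{\X(t)\X(s)^\top}$. Fix $t_0\in E$ such that $\Sigma=R(t_0,t_0)$ is non-singular, take $\w$ and $I$ from \eqref{QP}, and put
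\[
V(t,s)=\Sigma-R(t,s),\qquad v(t,s)=\w^\top V(t,s)\w .
\]
Our only assumption is the following.
\begin{enumerate}
\item[(V)] There is $C_0>0$ such that $|V(t,s)|\le C_0\,v(t,s)$ for all $t,s\in E$.
\end{enumerate}
It implies that $\w^\top\X(t)$ has maximal variance at $t_0$, and that no linear combination of the components is rougher than this one. For $d=1$ it says only that the variance is maximal at $t_0$. Define
\begin{equation}\label{defH}
\begin{gathered}
\vk Y_u(t)=\diag(\w_I)\bigl[u\bigl(\X(t)-\X(t_0)\bigr)-u^2V(t,t_0)\w\bigr]_I,\\
\PH(u)=\int_{\R^I}e^{\vk1^\top\x}\,\pk{\exists t\in E:\ \vk Y_u(t)>\x}\,d\x .
\end{gathered}
\end{equation}

\begin{theo}\label{T2}
If {\rm(V)} holds, then as $u\to\infty$
\[
p_{\vb}(u)\sim\PH(u)\,\pk{\X(t_0)>u\vb}.
\]
\end{theo}

\begin{remark}
The functional $\PH(u)$ depends only on $u$, $\w_I$ and $V_{II}$. It is the functional appearing in the Pickands--Piterbarg lemma \cite[Lem 4.7]{DHW}. There it is applied to a limiting process, and it describes a shrinking interval. Here it is applied to the increments of $\X$ itself, and it describes all of $E$.

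Suppose for instance that $E=[0,T]$ and $V(t,s)=(t-s)^\alpha V_0$ for $t\ge s$. By self-similarity, $\PH(u)$ is then exactly the Pickands functional of a multivariate fractional Brownian motion on $[0,Tu^{2/\alpha}]$, and the Pickands constant arises from subadditivity. In general we claim no closed form for $\PH(u)$. It can grow faster than every power of $u$; see Section \ref{s.V}.
\end{remark}

\subsection{Stationary case}

Let now $\X(t)$, $t\in\R^k$, be a centered stationary $\R^d$-valued Gaussian field with continuous paths. We assume Berman's condition
\begin{equation}\label{berman}
\bigl|\E{\X(t)\X(0)^\top}\bigr|\,\log|t|\to0,\qquad |t|\to\infty .
\end{equation}
Let $F\subset\R^k$ be compact, and let $\Gamma$ be admissible for the restriction of $\X$ to $F$, with the norm $\sup_{t\in F}\max_i|x_i(t)|$. For compact $U\subset\R^k$ put
\[
M(U)=\sup_{t\in U}\Gamma\bigl(\X(t+\cdot)\bigr).
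\]
After rescaling the components, \eqref{conj} corresponds to $F=\{0\}$ and $\Gamma(\x)=\min_ix_i(0)$.

\begin{theo}\label{T3}
Assume \eqref{berman}.
\begin{enumerate}[i)]
\item There are $u_T=\sigma\sqrt{2k\log T}+o(1)$ such that for every $x\in\R$
\[
\lim_{T\to\infty}\pk{M([0,T]^k)\le u_T+\sigma^2x/u_T}=\exp(-e^{-x}).
\]
\item Let $\vb>\vk0$, let $\X(0)$ have a non-singular covariance matrix, and put $q(u)=\pk{\exists t\in[0,1]^k:\X(t)>u\vb}$. Then, as $u\to\infty$, uniformly in $T\ge1$,
\[
\pk{\exists t\in[0,T]^k:\ \X(t)>u\vb}\sim1-e^{-T^kq(u)} .
\]
\end{enumerate}
\end{theo}

In ii), $q(u)$ is always given by \eqref{laplace}, and under (V) it is also given by Theorem \ref{T2}. Condition \eqref{berman} cannot be relaxed to boundedness: if the correlation of a scalar process is asymptotic to $c/\log|t|$, the limit need not be Gumbel \cite{MY}.

\section{Examples}\label{s.ex}

\subsection{Admissible functionals}

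Any functional built from point evaluations by suprema, infima and convex combinations is homogeneous and $1$-Lipschitz for the supremum norm. Provided that $\sigma>0$, Theorem \ref{T1} therefore applies to
\begin{enumerate}[i)]
\item the supremum over $t$ of any order statistic of $X_1(t),\dots,X_d(t)$;
\item $\min_i\sup_tX_i(t)$, where the components may be large at different times;
\item the Parisian functional $\sup_t\min_{s\in F}\min_iX_i(t+s)$ with a fixed window $F$;
\item the highest level at which two given points are joined by a path in the excursion set, studied in \cite{AMS}.
\end{enumerate}
It also applies to the quantiles of $\min_iX_i(t)/b_i$ with respect to a finite measure on $E$, and hence to the probability that the sojourn time above $u\vb$ exceeds a fixed value. Theorem \ref{T3} gives the Gumbel law for i) and iii).

\subsection{Fields satisfying (V)}\label{s.V}

In the stationary setting of \cite[Thm 2.1]{DHW}, one has $V(t,0)=t^\alpha V_0+o(t^\alpha)$ as $t\downarrow0$, with $\w^\top V_0\w>0$, and $v(t,0)>0$ for $t>0$. So (V) holds.

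In the setting of \cite[Thm 2.4]{DHW}, for $t\ge s\ge t_0=0$,
\[
V(t,s)=t^\beta W+s^\beta W^\top+(t-s)^\alpha V_0+o\bigl(t^\beta+(t-s)^\alpha\bigr).
\]
Here $\w^\top W\w>0$ and $\w^\top V_0\w\ge0$, and the latter inequality is strict if $\beta>\alpha$. So (V) holds near $t_0$ in all three regimes. The rest of the interval is negligible by \cite[Lem 4.5]{DHW}.

For an example without scaling, let $\X=A\vk\xi$ with $A$ invertible. Let $\xi_1,\dots,\xi_d$ be \emph{arbitrary} independent continuous centered Gaussian fields on $E$, whose variances are at most $1$ and equal $1$ at $t_0$. If $r_i$ is the covariance of $\xi_i$, then
\[
V=A\diag(1-r_i)A^\top,\qquad v=\sum_i(A^\top\w)_i^2(1-r_i).
\]
Thus (V) holds whenever no coordinate of $A^\top\w$ vanishes. One may take stationary $\xi_i$ on an interval with $1-r_i(t)\sim|\log|t||^{-\beta_i}$ as $t\to0$, where $\beta_i>1$. Already for $d=1$, comparison with Pickands' theorem for arbitrarily small $\alpha$, through Slepian's lemma, shows that $\PH(u)$ then grows faster than any power of $u$.

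\subsection{Sharpness}\label{s.sharp}

Let $\xi$ be standard normal, and let $Y$ be an independent fractional Brownian motion on $[0,1]$ with Hurst index $1/\kappa$, $\kappa>1$. Take $\Gamma(\xi,Y)=\xi-\|Y\|_\infty$ and the norm $|\xi|+\|Y\|_\infty$. Then $\sigma=1$ and $\phi(\ve)\asymp\ve^{-\kappa}$ as $\ve\to0$, see \cite{LS}, so $\delta(u)\asymp u^{-1/(1+\kappa)}$. On the other hand, for large $u$,
\[
\pk{\Gamma>u}\le e^{-u^2/2}\,\E{e^{-u\|Y\|_\infty}}\le\exp\bigl(-u^2/2-cu^{\kappa/(1+\kappa)}\bigr).
\]
Hence the right-hand side of \eqref{hazard} cannot be replaced by $o(\delta(u))$.

Assumption (V) cannot be dropped from Theorem \ref{T2}. Let $\X=(\xi+Y,\xi-Y)^\top$ and $\vb=\vk1$, where $Y$ is now a standard Ornstein--Uhlenbeck process on $[0,T]$, independent of $\xi$. Put $r_T=\E{\max Y-\min Y}$. A direct computation gives $\PH(u)=1+ur_T/2$, and therefore
\[
\PH(u)\,\pk{\X(0)>u\vb}\sim\frac{r_T}{\sqrt{2\pi}}\,\pk{\xi>u}.
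\]
But $p_{\vb}(u)\le\pk{\xi>u}$, while $r_T\to\infty$ as $T\to\infty$.

\section{Auxiliary Results}\label{s.aux}

The lemmas of this section are proved in the Appendix.

\subsection{Dilations of Gaussian measure}

Parts i) and ii) of the first lemma are special cases of known inequalities. Part iii) is the new ingredient.

\begin{lem}\label{L1}
Let $K\subset\R^n$ be a symmetric convex body, $D_K(x)=\min_{y\in K}|x-y|$, and let $A\subset\R^n$ be open and non-empty. Then:
\begin{enumerate}[i)]
\item $\int e^{D_K^2/2}\,d\gamma_n\le1/\gamma_n(K)$;
\item for $0<\theta<1$, with $\Delta=\inf_AD_K$,
\[
\gamma_n\bigl((1-\theta)A+\theta K\bigr)\ge\gamma_n(A)^{1-\theta}\gamma_n(K)^\theta e^{\theta(1-\theta)\Delta^2/2};
\]
\item inequality \eqref{dil} holds.
\end{enumerate}
\end{lem}

\begin{lem}\label{L2}
Let $X$ be a centered Gaussian element of $\BB$, and let
$D_\ve(x)=\inf\{\nH h:\ \|x-h\|\le\ve\}$.
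Then $D_\ve$ is Borel, the infimum is attained when finite, and $\E{e^{D_\ve(X)^2/2}}\le e^{\phi(\ve/2)}$.
\end{lem}

\subsection{A dimension-free normal comparison inequality}

\begin{lem}\label{L3}
Let $\vk Y_1,\dots,\vk Y_N$ be jointly Gaussian centered $\R^d$-valued fields, each with continuous paths on a compact metric space. For $j\ne l$, let $\rho_{jl}$ bound the absolute covariance between any coordinate of $\vk Y_j(t)$ and any coordinate of $\vk Y_l(s)$, for all $t,s$. Let $\xi_j=\Gamma_j(\vk Y_j)$, where $\Gamma_j$ is $1$-Lipschitz for the supremum norm. Suppose that, for some $u\in\R$ and $a,\Lambda>0$,
\begin{equation}\label{hyp}
\pk{\xi_j>u-x}\le ae^{\Lambda x}\qquad\text{for all }x\ge0,\ j\le N .
\end{equation}
Then for $j\ne l$
\begin{equation}\label{pair}
\pk{\xi_j>u,\ \xi_l>u}\le e^2a^2\exp(e^2\rho_{jl}\Lambda^2),
\end{equation}
and for $0<\eta\le1/\Lambda$
\begin{equation}\label{comp}
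\prod_j\pk{\xi_j\le u-\eta}-\mathcal E\le\pk{\max_j\xi_j\le u}\le\prod_j\pk{\xi_j\le u+\eta}+\mathcal E,
\end{equation}
where $\mathcal E=e^4a^2\eta^{-2}\sum_{j<l}\rho_{jl}\exp(e^2\rho_{jl}\Lambda^2)$.
\end{lem}

\section{Proofs of Main Results}\label{s.proofs}

\subsection{Proof of Theorem \ref{T1}}

The unit ball of $\HH$ is compact in $\BB$, so $\HH$ has an orthonormal basis $e_1,e_2,\dots$ with $\Gamma(e_1)=\sigma$. We may write $X=\sum_ig_ie_i$ with independent standard normal $g_i$, the series converging a.s.\ in $\BB$. Let $X_n$ be its $n$th partial sum, and identify the span of $e_1,\dots,e_n$ with $\R^n$. Then $X_n$ has law $\gamma_n$, and $\Gamma(x)\le\sigma|x|$ on $\R^n$.

We first prove the theorem for $L_n(u)=-\log\pk{\Gamma(X_n)>u}$. This function is continuously differentiable on $(0,\infty)$. Indeed, write $X_n=|X_n|\vartheta$ and let $f$ be the density of $|X_n|$, which is independent of $\vartheta$. The derivative of $\pk{\Gamma(X_n)>u}$ is
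\[
-u^{-1}\,\E{\widetilde f\bigl(u/\Gamma(\vartheta)\bigr);\ \Gamma(\vartheta)>0},
\]
where $\widetilde f(r)=rf(r)$ is bounded and continuous.

Fix $0<\ve<u$ and put
\[
A=\{x\in\R^n:\Gamma(x)>u\},\qquad K=\{x\in\R^n:\|x\|\le\ve\}.
\]
By Anderson's inequality, $\gamma_n(K)\ge e^{-\phi(\ve)}$. For $x\in A$ and $y\in K$ we have $\sigma|x-y|\ge\Gamma(x-y)>u-\ve$. Hence $\Delta=\inf_AD_K\ge(u-\ve)/\sigma$, and Lemma \ref{L1} i) with Markov's inequality gives the lower bound in \eqref{tail} for $L_n$.

For $r>(u+\ve)/\sigma$ we have $re_1+K\subset A$. By the symmetry of $K$ and Jensen's inequality, $\gamma_n(re_1+K)\ge e^{-r^2/2}\gamma_n(K)$. This gives the upper bound in \eqref{tail}.

Next, $(1-\theta)A+\theta K\subset\{\Gamma>u-\theta(u+\ve)\}$, so Lemma \ref{L1} ii) yields
\[
L_n\bigl(u-\theta(u+\ve)\bigr)\le(1-\theta)L_n(u)+\theta\phi(\ve)-\theta(1-\theta)\Delta^2/2 .
\]
The two sides agree at $\theta=0$. Differentiating there and using \eqref{tail}, we get
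\begin{equation}\label{low}
(u+\ve)L_n'(u)\ge L_n(u)-\phi(\ve)+\frac{\Delta^2}2\ge\frac{(u-\ve)^2}{\sigma^2}-2\phi(\ve).
\end{equation}
Similarly, $tA+2(t-1)K\subset\{\Gamma>u+(t-1)(u-2\ve)\}$, so for $2\ve<u$ inequality \eqref{dil} yields
\[
L_n\bigl(u+(t-1)(u-2\ve)\bigr)\le t^2L_n(u)+(t^2-1)\phi(\ve).
\]
Differentiating at $t=1$, we get
\begin{equation}\label{up}
(u-2\ve)L_n'(u)\le2L_n(u)+2\phi(\ve)\le\frac{(u+\ve)^2}{\sigma^2}+4\phi(\ve).
\end{equation}
For $\ve\le u/4$, \eqref{low} and \eqref{up} imply
\[
-\frac{3\ve}{\sigma^2}-\frac{2\phi(\ve)}u\le L_n'(u)-\frac u{\sigma^2}\le\frac{9\ve}{\sigma^2}+\frac{8\phi(\ve)}u ,
\]
which gives \eqref{hazard} for $L_n$.

Finally, $\Gamma(X_n)\to\Gamma(X)$ a.s., and the functions $L_n$ are locally bounded and locally Lipschitz on $(0,\infty)$, uniformly in $n$. Therefore $L_n\to L$ everywhere on $(0,\infty)$. Both \eqref{tail} and the integrated form of \eqref{hazard} pass to the limit. \qed

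\subsection{Proof of Corollary \ref{C1}}

For large $u$, the infimum defining $\delta(u)$ may be restricted to $\ve\le1$. Hence $\delta(u/4)\le4\delta(u)$ and $\delta(u)\ge\phi(1)/u$, where $\phi(1)>0$. Put $G(r)=e^{r^2/(2\sigma^2)}\pk{\Gamma(X)>r}$. By \eqref{hazard},
\[
|\log G(r)-\log G(u)|\le36\,\delta(u)\,|r-u|,\qquad r\ge u/4,
\]
which is \eqref{ratio}. Further,
\begin{align*}
\E{e^{u\Gamma(X)/\sigma^2}}&=\frac u{\sigma^2}\int_\R e^{ur/\sigma^2}\,\pk{\Gamma(X)>r}\,dr\\
&=O\bigl(e^{u^2/(4\sigma^2)}\bigr)+\frac u{\sigma^2}\,e^{u^2/(2\sigma^2)}\int_{u/4}^\infty e^{-(r-u)^2/(2\sigma^2)}G(r)\,dr .
\end{align*}
The last integral equals $\sqrt{2\pi}\,\sigma G(u)(1+O(\delta(u)))$. Since $\log G(u)=o(u)$ by \eqref{tail}, the first term is negligible, and \eqref{laplace} follows. \qed

\subsection{Proof of Theorem \ref{T2}}

We work in $\BB=C(E,\R^d)$ with the norm $\sup_t\max_i|x_i(t)|$. Put
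\[
Z(t)=\w^\top\X(t),\qquad m^2=\w^\top\Sigma\w=\w_I^\top\vb_I,\qquad \omega=\vk1^\top\w .
\]
For $\va\in\R^d$, the function $K_t\va=R(\cdot,t)\va$ belongs to $\HH$, and $\langle h,K_t\va\rangle_\HH=\va^\top h(t)$. Let $h_t=K_t\w$. Then
\[
\nH{h_t}^2=m^2-v(t,t),\qquad 2v(t,s)=v(t,t)+v(s,s)+\nH{h_t-h_s}^2 .
\]
Since $v\ge0$ by (V), it follows that
\begin{equation}\label{vfacts}
v(t,t)\le2v(t,s),\qquad v(t,r)\le2v(t,s)+2v(s,r).
\end{equation}
Moreover, $\nH{(K_t-K_s)\va}^2=\va^\top[V(t,s)+V(s,t)-V(t,t)-V(s,s)]\va$. So by (V) and \eqref{vfacts},
\begin{equation}\label{Klip}
\nH{(K_t-K_s)\va}^2\le C|\va|^2v(t,s).
\end{equation}

Let $N(r)$ be the least number of sets of diameter at most $r$, in the pseudometric $\nH{h_t-h_s}$, that cover $E$. This is the canonical pseudometric of the continuous field $Z$, so Sudakov's minoration gives $r^2\log N(r)\to0$ as $r\to0$; see \cite[Cor 3.19]{LT}. We can therefore let $\ve=\ve(u)\to0$ so slowly that
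\begin{equation}\label{eps}
\phi(\ve/2)+\log N\bigl(\sqrt{\ve/u}\bigr)+\log u=o(\ve u).
\end{equation}
For $\y\in\R^I$ define
\[
A_{\y}=\{\exists\tau\in E:\ \X_I(\tau)>u\vb_I+\y\},
\]
and call any such $\tau$ an \emph{exceedance point}. Below, constants and $o(1)$ terms are uniform in $\y$, in the indices $j,l$ and in the sample path.

\medskip
\textbf{Step 1. Typical paths.} Put
\[
\Theta_{\y}=D_\ve(\X)^2-u^2m^2-2u\w_I^\top\y+2\omega\ve u,\qquad G_{\y}=A_{\y}\cap\{\Theta_{\y}\le4\omega\ve u\}.
\]
Let $h$ attain $D_\ve(\X)$, and let $\tau$ be an exceedance point. Expanding $\nH{h-uh_\tau}^2$ and using $\w^\top h(\tau)\ge Z(\tau)-\omega\ve$, we obtain
\begin{equation}\label{key}
\nH{h-uh_\tau}^2+u^2v(\tau,\tau)+2u\w_I^\top\bigl(\X_I(\tau)-u\vb_I-\y\bigr)\le\Theta_{\y}.
\end{equation}
The three terms on the left are non-negative. As $h_\tau(\tau)=\tb-V(\tau,\tau)\w$, we can write
\[
\y=\bigl(u\vb_I+\y-\X_I(\tau)\bigr)+(\X-h)_I(\tau)+(h-uh_\tau)_I(\tau)-u\bigl(V(\tau,\tau)\w\bigr)_I .
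\]
By \eqref{key}, (V) and $\w_I>\vk0$, it follows that $|\y|\le C(\ve+\sqrt{\Theta_{\y}}+\Theta_{\y}/u)$ on $A_{\y}$. This has two consequences.

First, $G_{\y}$ is empty unless $|\y|\le C\sqrt u$.

Second, $\Theta_{\y}\ge c|\y|-1$ on $A_{\y}$. Hence $\Theta_{\y}\ge3\omega\ve u+(c|\y|-1)/4$ on $A_{\y}\setminus G_{\y}$. Lemma \ref{L2} and Markov's inequality now give
\begin{equation}\label{bad}
e^{u\w_I^\top\y}\,\pk{A_{\y}\setminus G_{\y}}\le Ce^{\phi(\ve/2)-u^2m^2/2-\omega\ve u/2-c|\y|}=o(1)\,e^{-c|\y|}\,\pk{A_{\vk0}}.
\end{equation}
In the last step we used \eqref{eps} and $\pk{A_{\vk0}}\ge\pk{\X_I(t_0)>u\vb_I}\ge cu^{-|I|}e^{-u^2m^2/2}$.

On $G_{\y}$, \eqref{key} shows that every exceedance point $\tau$ satisfies
\begin{equation}\label{tau}
\nH{h-uh_\tau}^2\le C\ve u,\qquad v(\tau,\tau)\le4\omega\ve/u,\qquad \X_I(\tau)=u\vb_I+\y+O(\ve).
\end{equation}
By \eqref{Klip}, the increment of $h-uh_\tau$ between $\tau$ and any $t\in E$ is $O(\sqrt{\ve u\,v(t,\tau)})$. Therefore
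\[
\X(t)-\X(\tau)=u\bigl(V(\tau,\tau)-V(t,\tau)\bigr)\w+O\bigl(\ve+\sqrt{\ve u\,v(t,\tau)}\bigr),
\]
which implies
\begin{equation}\label{shape}
|\X(t)-\X(\tau)|\le C\bigl(\ve+uv(t,\tau)\bigr),\qquad Z(t)-Z(\tau)\le C\ve-uv(t,\tau)/2 .
\end{equation}

\medskip
\textbf{Step 2. A random partition of unity.} Let $E_u=\{t:v(t,t)\le4\omega\ve/u\}$. Choose $t_1,\dots,t_n\in E_u$, with $n\le N(\sqrt{\ve/u})$, such that every $\tau\in E_u$ satisfies $\nH{h_\tau-h_{t_l}}^2\le\ve/u$ for some $l$. For this $l$ we have $v(t_l,\tau)\le C\ve/u$. Define
\[
\pi_j(\X)=\frac{e^{uZ(t_j)}}{\sum_le^{uZ(t_l)}},\qquad G_{\y,j}=G_{\y}\cap\Bigl\{Z(t_j)\ge\max_lZ(t_l)-\ve\Bigr\}.
\]
Since $ne^{-\ve u}\to0$ by \eqref{eps},
\begin{equation}\label{mass}
\sum_j\E{\pi_j(\X);\,G_{\y,j}}=(1-o(1))\,\pk{G_{\y}}.
\end{equation}
On $G_{\y,j}$, let $\tau$ be any exceedance point. It lies in $E_u$, so the first bound in \eqref{shape} gives $\max_lZ(t_l)\ge Z(\tau)-C\ve$. Hence $Z(t_j)\ge Z(\tau)-C\ve$. Using \eqref{shape} again, together with \eqref{vfacts}, we conclude that for all $l$
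\begin{equation}\label{near}
v(t_j,\tau)\le C\ve/u,\qquad \X(t_j)=\X(\tau)+O(\ve),\qquad Z(t_l)-Z(t_j)\le C\ve-uv(t_l,t_j)/4 .
\end{equation}

Let $\z\in\R^d$ with $|\z|\le C\sqrt u$, and put $k_j=K_{t_j}\Sigma^{-1}\z\in\HH$. By (V),
\begin{equation}\label{kj}
k_j(t)=\z+O\bigl(|\z|v(t,t_j)\bigr),\qquad \nH{k_j}^2=\z^\top\Sigma^{-1}\z+O(\ve|\z|).
\end{equation}
We claim that on $G_{\y,j}$
\begin{equation}\label{weights}
\pi_j(\X+k_j)\ge(1-o(1))\,e^{-C\ve|\z|}\,\pi_j(\X).
\end{equation}
Indeed, $1/\pi_j(\X)=\sum_le^{u(Z(t_l)-Z(t_j))}$, and the shift by $k_j$ changes the $l$th exponent by at most $Cu|\z|v(t_l,t_j)$. Let $C_1$ be a large constant.
\begin{itemize}
\item If $uv(t_l,t_j)\le C_1\ve$, this change is $O(\ve|\z|)$.
\item Otherwise, by \eqref{near} and $|\z|=o(u)$, the new exponent is at most $C\ve u-u^2v(t_l,t_j)/8\le-\ve u$.
\end{itemize}
So $1/\pi_j(\X+k_j)\le e^{C\ve|\z|}/\pi_j(\X)+ne^{-\ve u}$. As $1/\pi_j(\X)\ge1$, this proves \eqref{weights}.

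\medskip
\textbf{Step 3. The shift inequality.} Put $B=\Sigma_{JI}\Sigma_{II}^{-1}$ and $S=\Sigma_{JJ}-B\Sigma_{IJ}$, and let $\psi$ be the $N(\vk0,S)$ density. If $J$ is empty, all objects indexed by $J$ are omitted. Define
\[
\W_j=\X_J(t_j)-B\X_I(t_j),\qquad Q(\y)=\tfrac12\y^\top\Sigma_{II}^{-1}\y,\qquad g(\y)=u\w_I^\top\y+Q(\y).
\]
Note that $g(\y)=Q(u\vb_I+\y)-Q(u\vb_I)$.

Take $|\y|,|\y'|\le C\sqrt u$, and fix $\vz\in\R^J$; constants may now depend on $\vz$. Write $r=1+|\y|+|\y'|$ and choose
\[
\z_I=\y'-\y+C_2\frac{\ve r}u\vk1,\qquad \z_J=B\z_I+\vz .
\]
If $C_2$ is large enough, then by \eqref{near} and \eqref{kj} we have $(k_j)_I(\tau)\ge\y'-\y$ on $G_{\y,j}$. So the shift by $k_j$ maps $G_{\y,j}$ into $A_{\y'}$. It changes $\W_j$ by $\vz+o(1)$.

For non-negative $\Phi$, the Cameron--Martin formula reads
\[
\E{\Phi(\X)}=\E{\Phi(\X+k_j)\exp\bigl(-\z^\top\Sigma^{-1}\X(t_j)-\nH{k_j}^2/2\bigr)} .
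\]
By \eqref{kj}, the exponential equals $e^{O(\ve r)}$ times the ratio of the $N(\vk0,\Sigma)$ density at $\X(t_j)+\z$ to its value at $\X(t_j)$. This density at $\va$ is proportional to $e^{-Q(\va_I)}\psi(\va_J-B\va_I)$. On $G_{\y,j}$ we have $\X_I(t_j)=u\vb_I+\y+O(\ve)$, so the exponential equals
\[
e^{g(\y)-g(\y')+O(\ve r)}\,\frac{\psi(\W_j+\vz)}{\psi(\W_j)} .
\]
Together with \eqref{weights}, this gives, for every bounded continuous $f\ge0$,
\begin{equation}\label{master}
\E{\pi_jf(\W_j);\,A_{\y'}}\ge e^{g(\y)-g(\y')-o(1)r}\;\E{\pi_j\,f\bigl(\W_j+\vz+o(1)\bigr)\frac{\psi(\W_j+\vz)}{\psi(\W_j)};\,G_{\y,j}} ,
\end{equation}
where $\pi_j=\pi_j(\X)$.

\medskip
\textbf{Step 4. The coordinates in $I$.} Take $f=1$ and $\vz=\vk0$ in \eqref{master} and sum over $j$. By \eqref{mass},
\[
\pk{A_{\y'}}\ge e^{g(\y)-g(\y')-o(1)r}\,\pk{G_{\y}} .
\]
The choice $\y'=\vk0$, combined with \eqref{bad}, gives for all $\y\in\R^I$
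\[
e^{u\w_I^\top\y}\,\frac{\pk{A_{\y}}}{\pk{A_{\vk0}}}\le e^{-Q(\y)+o(1)(1+|\y|)}+o(1)e^{-c|\y|}.
\]
By \eqref{bad} we also have $\pk{G_{\vk0}}\sim\pk{A_{\vk0}}$. So the choice $\y=\vk0$, with $\y'$ fixed, gives the matching lower bound. Thus the left-hand side of the last display converges pointwise to $e^{-Q(\y)}$. By dominated convergence,
\begin{equation}\label{int}
\int_{\R^I}e^{u\w_I^\top\y}\,\pk{A_{\y}}\,d\y\sim\pk{A_{\vk0}}\int_{\R^I}e^{-Q(\y)}\,d\y .
\end{equation}

To evaluate the left-hand side, interchange integral and expectation and substitute
$\y=\X_I(t_0)-u\vb_I+\diag(u\w_I)^{-1}\x$.
This produces the factor $e^{uZ(t_0)-u^2m^2}$. Tilting by $e^{uZ(t_0)-u^2m^2/2}$ adds $-uV(t,t_0)\w$ to $\X(t)-\X(t_0)$. Hence the left-hand side of \eqref{int} equals
\[
\PH(u)\,e^{-u^2m^2/2}\prod_{i\in I}(uw_i)^{-1}.
\]
Relation \eqref{int} also applies to the parameter set $\{t_0\}$, for which $\PH(u)=1$. Dividing the two relations, we get
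\begin{equation}\label{Ionly}
\pk{A_{\vk0}}\sim\PH(u)\,\pk{\X_I(t_0)>u\vb_I}.
\end{equation}
If $J$ is empty, this is the theorem.

\medskip
\textbf{Step 5. The coordinates in $J$.} Define measures on $\R^J$ by
\[
\mu_u(\cdot)=\frac1{\pk{A_{\vk0}}}\sum_j\E{\pi_j;\ G_{\vk0,j},\ \W_j\in\cdot\,}.
\]
Their total mass tends to $1$, by \eqref{bad} and \eqref{mass}. Sum \eqref{master} over $j$ with $\y=\y'=\vk0$. For $f=1$ we find that $\int e^{-\vz^\top S^{-1}\va}\mu_u(d\va)$ stays bounded for each $\vz$. So the $\mu_u$ are tight. For continuous $f\ge0$ with compact support we find that every limit point $\mu$ satisfies
\[
\int f\,d\mu\ge\int f(\va+\vz)\,\frac{\psi(\va+\vz)}{\psi(\va)}\,\mu(d\va),\qquad \vz\in\R^J .
\]
That is, the measure $\psi^{-1}\mu$ dominates all its translates. It is therefore translation invariant, and so $\mu=N(\vk0,S)$.

On $G_{\vk0,j}$, every exceedance point satisfies $\X_J(\tau)=u\tb_J+\W_j+O(\ve)$, by \eqref{QP}, \eqref{tau} and \eqref{near}. Hence, up to $o(1)$, the ratio $p_{\vb}(u)/\pk{A_{\vk0}}$ lies between the two numbers
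\[
\mu_u\{\va:\ \va>u(\vb_J-\tb_J)\pm C\ve\vk1\}.
\]
Both converge to $\mu\{\va:\ a_i>0\text{ for all }i\in J\text{ with }\widetilde b_i=b_i\}$. This limit is positive and does not depend on $E$. Applying the result to $\{t_0\}$, we see that it is also the limit of $\pk{\X(t_0)>u\vb}/\pk{\X_I(t_0)>u\vb_I}$. Now \eqref{Ionly} completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

Put $q_\ell(u)=\pk{M([0,\ell]^k)>u}$. By stationarity, $M([0,\ell]^k)$ is an admissible functional of $\X$ restricted to $[0,\ell]^k+F$, with the same $\sigma$ as $\Gamma$. Let $\Lambda=2u/\sigma^2$. For fixed $\ell$ and large $u$, Theorem \ref{T1} gives
\begin{equation}\label{qfacts}
\begin{gathered}
q_\ell(u)=e^{-u^2/(2\sigma^2)+o(u)},\qquad q_\ell(u-x)\le q_\ell(u)e^{\Lambda x}\quad(x\ge0),\\
q_\ell(u+\sigma^2x/u)\sim e^{-x}q_\ell(u)\quad\text{locally uniformly in }x\in\R .
\end{gathered}
\end{equation}
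The second property follows from \eqref{hazard} for $x\le3u/4$. For larger $x$ its right-hand side exceeds $1$. Thus \eqref{hyp} holds with $a=q_\ell(u)$ for the maxima over cubes of side $\ell$.

Let $\rho(r)$ be the supremum of the absolute covariances between coordinates of $\X(t+s)$ and $\X(s')$, over $|t|_\infty\ge r$ and $s,s'\in F$. By \eqref{berman}, $\rho(r)\log r\to0$. Fix an integer $g\ge1$ with $\rho(g)\le\sigma^2/(32e^2)$, so that
\begin{equation}\label{gap}
e^2\rho(g)\Lambda^2\le u^2/(8\sigma^2).
\end{equation}
Distances between cubes are measured in the norm $|\cdot|_\infty$. By \eqref{pair}, \eqref{qfacts} and \eqref{gap}, the maxima over two unit cubes at distance at least $g$ both exceed $u$ with probability $o(q_1(u))$.

For an integer $\ell\ge1$, the cube $[0,\ell]^k$ contains $\lfloor(\ell+g)/(1+g)\rfloor^k$ unit cubes at mutual distances at least $g$. Bonferroni's inequalities give
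\begin{equation}\label{theta}
c_0-o(1)\le\theta_\ell(u):=\frac{q_\ell(u)}{(\ell+g)^kq_1(u)}\le1,\qquad c_0=(2+2g)^{-k}.
\end{equation}

\medskip
\textbf{Step 1. Poisson approximation.} Suppose that $T,u\to\infty$ with $T^kq_1(u)\to\lambda\in(0,\infty)$. We claim that for each integer $\ell\ge1$
\begin{equation}\label{poisson}
\limsup\Bigl|\pk{M([0,T]^k)\le u}-e^{-\lambda\theta_\ell(u)}\Bigr|\le\frac{kg\lambda}\ell .
\end{equation}
Let $n=\lfloor T/(\ell+g)\rfloor$, and consider the $n^k$ cubes $(\ell+g)j+[0,\ell]^k$ with $j\in\{0,\dots,n-1\}^k$. The rest of $[0,T]^k$ is covered by at most $T^k(kg/\ell+o(1))$ unit cubes. This accounts for the right-hand side of \eqref{poisson}.

Apply \eqref{comp} to the maxima over the $n^k$ cubes, with $\eta=\kappa/\Lambda$ and $\kappa\in(0,1]$ fixed. By \eqref{qfacts}, the two products equal
\[
\exp\bigl(-\lambda\theta_\ell(u)e^{\pm\kappa/2}\bigr)+o(1).
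\]
Also $u^2\sim2\sigma^2k\log T$ and $q_\ell(u)=O(T^{-k})$, so
\[
\mathcal E\le C\kappa^{-2}\,T^{-2k}u^2\sum_{j\ne l}\rho_{jl}\exp(e^2\rho_{jl}\Lambda^2).
\]
There are $O(T^{3k/2})$ pairs of cubes at distance at most $\sqrt T$. For them the exponential is at most $T^{k/4+o(1)}$ by \eqref{gap}, so they contribute at most $T^{-k/4+o(1)}$. For the other $O(T^{2k})$ pairs we have $\rho_{jl}u^2\le\rho(\sqrt T)u^2\to0$, so they contribute $o(1)$. Hence $\mathcal E\to0$. Letting $\kappa\to0$ proves \eqref{poisson}.

\medskip
\textbf{Step 2. Proof of i).} For large $T$ define $r_T$ by $T^kq_1(r_T)=1$. By \eqref{qfacts}, $r_T=\sigma\sqrt{2k\log T}+o(1)$. Put
\[
\theta(T)=-\log\pk{M([0,T]^k)\le r_T}.
\]
By \eqref{theta} and \eqref{poisson} with $\lambda=1$, we have $c_0-o(1)\le\theta(T)\le1+o(1)$ and
\[
\limsup_{T\to\infty}|\theta(T)-\theta_\ell(r_T)|\le C/\ell .
\]
Let $x_T\to x$ and $u=r_T+\sigma^2x_T/r_T$. By \eqref{qfacts}, $T^kq_1(u)\to e^{-x}$ and $\theta_\ell(u)-\theta_\ell(r_T)\to0$. Apply \eqref{poisson} and let $\ell\to\infty$. It follows that
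\[
\pk{M([0,T]^k)\le r_T+\sigma^2x/r_T}-\exp\bigl(-\theta(T)e^{-x}\bigr)\to0
\]
locally uniformly in $x$. This proves i) with $u_T=r_T+\sigma^2r_T^{-1}\log\theta(T)$.

\medskip
\textbf{Step 3. Proof of ii).} Here $q=q_1$. Let $\w$ correspond to the covariance matrix of $\X(0)$. The field $Z=\w^\top\X$ has variance $\w^\top\vb=\sigma^{-2}$, and $\X(t)>u\vb$ implies $Z(t)>u/\sigma^2$. The correlation of $Z$ is less than $1$ at every non-zero lag, since otherwise it would be periodic along a line, contradicting \eqref{berman}.

Let $U,U'$ be disjoint compact sets. The Borell--TIS inequality for $Z(t)+Z(s)$ on $U\times U'$ gives, for large $u$,
\[
\pk{M(U)>u,\ M(U')>u}\le e^{-(1+c)u^2/(2\sigma^2)}=o(q_1(u)).
\]
Covering and packing $[0,T]^k$ by cubes of side $a$, we obtain for fixed $T,a>0$
\[
(\lceil T/a\rceil-1)^kq_a(u)-o(q_1(u))\le q_T(u)\le\lceil T/a\rceil^kq_a(u).
\]
Use this for the given $T$ and for $T=1$, and let $a\to0$. It shows that $q_T(u)\sim T^kq_1(u)$ for every fixed $T$. By monotonicity this is uniform for $T$ in compact subsets of $[1,\infty)$.

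It remains to treat sequences with $T,u\to\infty$ and $T^kq_1(u)\to\lambda\in[0,\infty]$.
\begin{itemize}
\item If $0<\lambda<\infty$, then $\theta_\ell(u)\to\ell^k/(\ell+g)^k$, and \eqref{poisson} gives $q_T(u)\to1-e^{-\lambda}$.
\item The case $\lambda=\infty$ follows from this by monotonicity in $T$.
\item If $\lambda=0$, fix $\eta>0$ and define $T'$ by $T'^kq_1(u)=\eta$. Then $T'/T\to\infty$, and
\[
\lceil T\rceil^kq_1(u)\ge q_T(u)\ge\frac{q_{T'}(u)}{\lceil T'/T\rceil^k}\sim\frac{1-e^{-\eta}}\eta\,T^kq_1(u).
\]
Letting $\eta\to0$ gives $q_T(u)\sim T^kq_1(u)$.
\end{itemize}
This completes the proof. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L1}]
i) The functional Blaschke--Santal\'o inequality \cite{Ball,AKM} states the following. If $f:\R^n\to(-\infty,\infty]$ is even and convex, with $0<\int e^{-f}<\infty$, and $f^*$ is its Legendre transform, then
\[
\int e^{-f}\int e^{-f^*}\le(2\pi)^n .
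\]
Take $f(y)=|y|^2/2$ on $K$ and $f=\infty$ elsewhere. Then $f^*(x)=(|x|^2-D_K(x)^2)/2$, and the inequality becomes i).

ii) The Pr\'ekopa--Leindler inequality \cite{Gar} states that $\int f\ge(\int f_0)^{1-\theta}(\int f_1)^\theta$ for non-negative measurable functions satisfying $f((1-\theta)x+\theta y)\ge f_0(x)^{1-\theta}f_1(y)^\theta$ for all $x,y$. Let $f_0$ and $f_1$ be the Gaussian density restricted to $A$ and to $K$. Let $f$ be $e^{-\theta(1-\theta)\Delta^2/2}$ times the Gaussian density restricted to $(1-\theta)A+\theta K$. The hypothesis holds because
\[
|(1-\theta)x+\theta y|^2=(1-\theta)|x|^2+\theta|y|^2-\theta(1-\theta)|x-y|^2 .
\]

iii) Let $P$ be the nearest point projection onto $2K$. Put $\Pi x=x-Px$ and
\[
\Psi x=x+(t-1)\Pi x=tx-(t-1)Px .
\]
Then $\Psi(A)\subset tA+2(t-1)K$. Since $P$ is $1$-Lipschitz, $\langle\Pi x-\Pi y,x-y\rangle\ge0$, and hence $|\Psi x-\Psi y|\ge|x-y|$. So $\Psi$ is injective and does not decrease Lebesgue measure. Consequently,
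\begin{equation}\label{push}
\gamma_n\bigl(tA+2(t-1)K\bigr)\ge\int_Ae^{-(|\Psi x|^2-|x|^2)/2}\,\gamma_n(dx).
\end{equation}

The point $Px$ maximises $\langle\cdot,\Pi x\rangle$ over $2K$. Taking the origin as a competitor gives $\langle Px,\Pi x\rangle\ge0$, that is, $|\Pi x|^2\le\langle x,\Pi x\rangle$. Also, for $y\in K$ we have $\langle2y,\Pi x\rangle\le\langle Px,\Pi x\rangle$, so
\[
|x-y|^2\ge2\langle x-y,\Pi x\rangle-|\Pi x|^2\ge2\langle x,\Pi x\rangle-\langle Px,\Pi x\rangle-|\Pi x|^2=\langle x,\Pi x\rangle .
\]
Thus $|\Pi x|^2\le\langle x,\Pi x\rangle\le D_K(x)^2$, and
\[
|\Psi x|^2-|x|^2=2(t-1)\langle x,\Pi x\rangle+(t-1)^2|\Pi x|^2\le(t^2-1)D_K(x)^2 .
\]
By Jensen's inequality and i), the right-hand side of \eqref{push} is at least
\[
\gamma_n(A)\Bigl(\frac1{\gamma_n(A)}\int_Ae^{D_K^2/2}\,d\gamma_n\Bigr)^{-(t^2-1)}\ge\gamma_n(A)\bigl(\gamma_n(A)\gamma_n(K)\bigr)^{t^2-1}.
\]
This is \eqref{dil}.
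\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Closed balls of $\HH$ are compact in $\BB$. Hence the infimum is attained and the sets $\{D_\ve\le r\}$ are closed. Expand $X$ in an orthonormal basis of $\HH$, with partial sums $X_n$, as in the proof of Theorem \ref{T1}. Let $K_n=\{x\in\R^n:\|x\|\le\ve/2\}$. As soon as $\|X-X_n\|\le\ve/2$, we have $D_\ve(X)\le D_{K_n}(X_n)$. The claim follows from Fatou's lemma, Lemma \ref{L1} i) and Anderson's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $\vk Y_j'$ be copies of $\vk Y_j$ that are independent of each other and of the original fields. For $s\in[0,1]$ put
\[
\xi_j^s=\Gamma_j\bigl(\sqrt s\,\vk Y_j+\sqrt{1-s}\,\vk Y_j'\bigr),\qquad P^s_{jl}(y)=\pk{\xi_j^s\ge y,\ \xi_l^s\ge y}.
\]
Each $\xi_j^s$ has the law of $\xi_j$. Let $\chi:\R\to[0,1]$ be affine on $[y,y+\eta]$ and constant on each side of this interval. We claim that
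\begin{equation}\label{interp}
\Bigl|\E{\prod_j\chi(\xi_j^s)}-\prod_j\E{\chi(\xi_j)}\Bigr|\le\eta^{-2}\sum_{j<l}\rho_{jl}\int_0^sP^r_{jl}(y)\,dr .
\end{equation}
Suppose first that $\chi$ and the $\Gamma_j$ are smooth, and that each $\Gamma_j$ depends on finitely many coordinates. By Gaussian integration by parts, the derivative in $s$ of the first expectation is
\[
\sum_{j<l}\mathbb E\Bigl\{\chi'(\xi_j^s)\,\chi'(\xi_l^s)\,\nabla\Gamma_j^\top C_{jl}\nabla\Gamma_l\prod_{i\ne j,l}\chi(\xi_i^s)\Bigr\},
\]
where $C_{jl}$ is the cross-covariance matrix of $\vk Y_j$ and $\vk Y_l$. The gradients have $\ell^1$ norm at most $1$, so $|\nabla\Gamma_j^\top C_{jl}\nabla\Gamma_l|\le\rho_{jl}$. This gives \eqref{interp}.

In general, interpolate the paths by finite partitions of unity, and then mollify $\Gamma_j$ and $\chi$. These operations do not increase the Lipschitz constants, and the approximations converge pointwise. The events in $P^r_{jl}$ are closed, so \eqref{interp} survives the limit by the reverse Fatou lemma.

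Apply \eqref{interp} to the two indices $j,l$, with $\eta=1/\Lambda$ and $\chi$ increasing from $0$ at $u-x-\eta$ to $1$ at $u-x$. By \eqref{hyp}, for $x\ge0$,
\[
P^s_{jl}(u-x)\le e^2a^2e^{2\Lambda x}+\rho_{jl}\Lambda^2\int_0^sP^r_{jl}(u-x-1/\Lambda)\,dr .
\]
Put $\beta=e^2\rho_{jl}\Lambda^2$. Starting from $P^s_{jl}(u-x)\le1\le e^{2\Lambda x}$, we obtain by induction on $n$
\[
P^s_{jl}(u-x)\le e^{2\Lambda x}\Bigl(e^2a^2\sum_{i<n}\frac{(\beta s)^i}{i!}+\frac{(\beta s)^n}{n!}\Bigr).
\]
Letting $n\to\infty$ gives
\begin{equation}\label{gron}
P^s_{jl}(u-x)\le e^{2+2\Lambda x}a^2e^\beta,\qquad x\ge0,\ s\in[0,1],
\end{equation}
which contains \eqref{pair}.

Finally, use \eqref{interp} with $s=1$ and $\chi$ decreasing from $1$ to $0$. Taking the interval $[u,u+\eta]$ gives the upper bound in \eqref{comp}, and taking $[u-\eta,u]$ gives the lower bound. In both cases \eqref{gron} and $\eta\Lambda\le1$ bound the error by $\mathcal E$.
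\end{proof}

\end{document}
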